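# DETECTABILITY OF LOTKA–VOLTERRA EQUATIONS AND GLOBAL STABILIZATION OF AGE-STRUCTURED FOOD WEBS

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study communities of any number of age-structured species, controlled by harvesting and coupled through per capita rates that are conservative or dissipative in the sense of Volterra. Under an assumption on the interaction kernels, which covers all tree-shaped predator–prey webs with mass-action kinetics, we prove a dichotomy. If a rank and connectivity condition fails, no coexistence equilibrium can be stabilized, even locally. If it holds, almost every coexistence equilibrium is globally stabilized, with exponential convergence, by saturated output feedback with arbitrary gains and arbitrarily narrow input bounds. For a connected mass-action web with a nonsingular interaction matrix, it suffices to measure and harvest any one species, and the controller needs no parameter of the model. We also obtain global stabilization of the age-structured predator–prey model of Veil et al., which had been considered impossible. The proofs rest on a result of independent interest: a Lotka–Volterra system with an arbitrary interaction matrix and a linear output, satisfying a rank and connectivity condition, is globally zero-state observable for almost every position of its equilibrium.

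## 1. Introduction

The age distribution of a population obeys a first-order hyperbolic Partial Differential Equation (PDE) with a renewal boundary condition. Karafyllis and Krstic [10] split this PDE into an Ordinary Differential Equation (ODE) and a stable Integral Delay Equation (IDE). They deduced that a single population is globally stabilized by a bounded dilution rate, using one measurement and no knowledge of the vital rates. Later single-species work deals with tracking [19] and substrate dynamics [11], among other topics.

Much less is known for interacting species. Veil, Krstic, Karafyllis, Diagne and Sawodny [21] treated a predator and a prey subject to the same dilution. They stabilized the associated ODE globally and estimated a region of attraction for the PDE. They also stated [21, Section I.B] that the disturbance generated by the IDEs makes global stability of the PDE impossible, and that regional results are the best available for multi-species age-structured models. Subsequent papers consider two competitors [22], strict Lyapunov functions for the predator–prey ODE [13], and semi-global practical stability when the Lotka–Sharpe rates used by the controller are inexact [14]. Bargo and Simporé [2] report global asymptotic stabilization for a particular class of non-transitive competition models with many species. We know of no result for general interaction graphs, nor of a global multi-species result for the PDE with both input constraints and output feedback.

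This paper shows that global convergence, arbitrary input constraints, output feedback and independence of the model parameters all carry over from one species to Volterra communities of any size. We give a necessary and sufficient condition on the harvesting pattern, and hence the exact number of species that must be harvested. The stability estimates have the form used in [10], in which extinction lies at infinite distance from the equilibrium.

The main obstacle is already present without age structure. Harvesting damps the oscillations that are visible in the output, but a large web could keep oscillating while the output remains constant. Excluding such motions is an old problem for Lotka–Volterra equations. The graph reduction of Redheffer and Walter [18] settles it for certain graphs (see [5] for a recent classification), whereas Duarte, Fernandes and Oliva [6] showed that hidden Hamiltonian motions can occur. Joly [8] proved observation results for generic network vector fields, but perturbing the vector field in a function space destroys the Lotka–Volterra form. The structural theories of Lin [15] and of Angulo, Moog and Liu [1] concern linear controllability and accessibility. We prove that, for *every* interaction matrix satisfying a rank and connectivity condition, hidden motions occur only when the equilibrium lies on an algebraic hypersurface.

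Several ingredients are classical. The Lyapunov function is Volterra's. The control laws are saturated damping laws [4,9] and their passive dynamic extensions [7]; related energy-based designs for populations appear in [17,21]. The decomposition of the PDE comes from [10,21] (see also [3]), and the use of a growth condition to bound a cascade follows [20].

Section 2 contains the model and the main results (Theorem 2.1 and Theorem 2.3). Section 3 reduces the PDEs to ODEs and IDEs, and Section 4 states the results on Lotka–Volterra equations. The main results are proved in Section 5. Section 6 shows that two of their restrictions cannot be removed, and Section 7 concludes. The Appendix contains the proofs of the results of Section 4 and of the auxiliary statements.

**Notation.**

* $\mathbb R_+=[0,\infty)$, $|\cdot|$ is the Euclidean norm, and $^T$ denotes transposition. Integrals without limits are over the age interval $[0,\bar a]$.
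* $PC^1$ is the class of continuous, piecewise continuously differentiable functions whose derivatives have finite one-sided limits.
* $K_\infty$ is the class of continuous, strictly increasing, unbounded functions $\rho:\mathbb R_+\to\mathbb R_+$ with $\rho(0)=0$.
* $f[t]$ is the profile $a\mapsto f(t,a)$.
* Given $0\le D_l^{\min}<D_l^{\max}$, we set $\mathrm{sat}_l(x)=\min(D_l^{\max},\max(D_l^{\min},x))$.

## 2. Problem Description and Main Results

### 2.I. The model

Consider $n$ species with age densities $f_i(t,a)>0$, $a\in[0,\bar a]$, governed by

$$\frac{\partial f_i}{\partial t}+\frac{\partial f_i}{\partial a}=\Big(-\mu_i(a)-\sum_{l=1}^m b_{il}D_l(t)+\sum_{j=1}^n\alpha_{ij}\,\varphi_j\Big(\int g_{ij}(s)f_j(t,s)\,ds\Big)\Big)f_i, \tag{2.1}$$

$$f_i(t,0)=\int k_i(a)f_i(t,a)\,da. \tag{2.2}$$

The inputs are the harvesting efforts $D_l(t)\in[D_l^{\min},D_l^{\max}]$. We call $A=(\alpha_{ij})$ the interaction matrix and $B=(b_{il})$, with $b_{il}\ge0$, the harvesting matrix. Dilution corresponds to $B=(1,\dots,1)^T$, and the harvesting of one species to a coordinate vector. The responses are

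$$\varphi_j(x)=x^{\theta_j}/\theta_j,\qquad \theta_j\neq0,$$

so that $\theta_j=1$ is the law of mass action. The mortalities $\mu_i$, birth moduli $k_i$ and kernels $g_{ij}$ are continuous and non-negative. The functions $k_i$ and $g_{ij}$ are not identically zero, and $k_i\in PC^1$. For $n=m=1$, $A=0$, $B=1$, this is the model of [10].

The state space is
$$\mathcal X=\Big\{f\in C^0([0,\bar a];(0,\infty)^n):\ f_i(0)=\int k_if_i,\ \ i=1,\dots,n\Big\}.$$
A solution is a continuous function $f$ with $f[t]\in\mathcal X$ which is absolutely continuous along each line $t-a=\text{const}$ and satisfies (2.1) along it.

Let $r_i$ be the Lotka–Sharpe rate of species $i$, that is, the unique real number for which

$$\ell_i(a):=\exp\Big(-r_ia-\int_0^a\mu_i(s)ds\Big)\quad\text{satisfies}\quad\int k_i\ell_i=1 .$$

By absorbing positive constants in the $\alpha_{ij}$, we normalize the kernels so that $\int g_{ij}\ell_j=1$. The coexistence equilibria are then given by

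$$f_i^*=x_i^*\ell_i,\qquad x_i^*>0,\qquad r+A\varphi(x^*)=BD^*, \tag{2.3}$$

where $\varphi(x^*)=(\varphi_j(x_j^*))_j$. An equilibrium is *admissible* if $D_l^{\min}<D_l^*<D_l^{\max}$ for all $l$. The distance from it is measured by

$$N(f):=\max_{i}\max_{a\in[0,\bar a]}\Big|\ln\frac{f_i(a)}{f_i^*(a)}\Big| .$$

The *interaction graph* joins $i\ne j$ when $\alpha_{ij}\ne0$ or $\alpha_{ji}\neq0$. We make two standing assumptions.

**(V)** *There is a matrix $C=\mathrm{diag}(c_1,\dots,c_n)$, $c_i>0$, such that $S:=CA+A^TC$ is negative semidefinite.*

**(K)** *At least one of the following holds.*

* **(K1)** *Each species acts through one weighted abundance: $g_{ij}=g_j\in PC^1$ for $i,j=1,\dots,n$.*
* **(K2)** *All $\theta_j$ equal $1$, and the species can be numbered so that $\alpha_{ij}>0$ implies $j<i$ and $\alpha_{ji}<0$.*

Assumption (V) describes Volterra's conservative ($S=0$) and dissipative communities. It does not require self-limitation of any species. Condition (K2) says that predators can be ranked above their prey, and it places no restriction on the kernels. Both (V) and (K2) hold for every mass-action web whose graph is a tree, with $\alpha_{ii}\le0$ and $\alpha_{ij}\alpha_{ji}<0$ on the edges: one solves $c_i\alpha_{ij}=-c_j\alpha_{ji}$ along the tree.

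There is one output for each input:

$$y_l(t)=\sum_{j=1}^n b_{jl}\,c_j\,\varphi_j\Big(\int g_{0j}(a)f_j(t,a)\,da\Big),\qquad l=1,\dots,m. \tag{2.4}$$

The sensor kernels $g_{0j}$ are arbitrary continuous non-negative functions with $\int g_{0j}\ell_j=1$. The equilibrium output is $y^*=B^TC\varphi(x^*)$. Only harvested species enter (2.4).

### 2.II. Static Output Feedback

Call species $i$ *harvested* if the $i$-th row of $B$ is nonzero, and *damped* if the $i$-th row of $S$ is nonzero. For example, a species with $\alpha_{ii}<0$ is damped. Stabilizability is decided by the following condition.

**(R)** *The matrix $[A\ \ B]$ has rank $n$, and every connected component of the interaction graph contains a harvested or a damped species.*

For gains $\gamma_l>0$, consider the law

$$D_l=\mathrm{sat}_l\big(D_l^*+\gamma_l(y_l-y_l^*)\big). \tag{2.5}$$

**Theorem 2.1 (the stabilizability dichotomy):** *Suppose that (V) and (K) hold.*

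*(a) If (R) fails, then arbitrarily close to every coexistence equilibrium there are initial conditions from which no locally bounded measurable input $D:\mathbb R_+\to\mathbb R^m$ achieves $N(f[t])\to0$.*

*(b) If (R) holds, there is a nonzero real polynomial $\Delta$, depending only on $A,B,C,\theta$, with the following property. For every admissible equilibrium with $\Delta(\varphi(x^*))\neq0$ and all gains $\gamma_l>0$, there exist $L>0$ and $\rho\in K_\infty$ such that, for every $f_0\in\mathcal X$, the closed-loop system (2.1), (2.2), (2.4), (2.5) has a unique solution with $f[0]=f_0$. This solution is defined for all $t\ge0$ and satisfies*

$$N(f[t])\le e^{-Lt}\rho\big(N(f_0)\big),\qquad t\ge0. \tag{2.6}$$

**Remark 2.2:**

**i)** For a connected web, the theorem gives the least number of inputs needed at a generic equilibrium. If $A$ is singular, it is $n-\operatorname{rank}A$, and each input may act on a single species. If $A$ is nonsingular and $S=0$, it is one, and *any* species may be chosen. If $A$ is nonsingular and $S\ne0$, no control is needed (take $B=0$).

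**ii)** The exceptional values of $x^*$ form a closed subset of $(0,\infty)^n$ of measure zero. Under (R), the linear map $(p,D^*)\mapsto BD^*-Ap$ is onto. By Fubini's theorem, for almost every vector $r$ the polynomial $\Delta(p)$ does not vanish identically on the fibre over $r$. For such $r$ and $m=1$, only finitely many of the equilibria (2.3) are exceptional.

### 2.III. Feedback Without Knowledge of the Model

The law (2.5) uses both $D^*$ and $y^*$, and the relation between them depends on the model. Each of the next two laws uses only one of these vectors, which serves as the set point. With $\beta_l,\gamma_l>0$, they are

$$D_l=\mathrm{sat}_l\big(z_l+\gamma_l(y_l-y_l^*)\big),\qquad \dot z_l=\beta_l(y_l-y_l^*), \tag{2.7}$$

$$D_l=\mathrm{sat}_l\big(z_l+\gamma_ly_l\big),\qquad \dot z_l=\beta_l(D_l^*-D_l). \tag{2.8}$$

Their equilibrium states are $z_l^*=D_l^*$ and $z_l^*=D_l^*-\gamma_ly_l^*$, respectively. Set
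$$J:=\begin{bmatrix}A&B\\B^TC&0\end{bmatrix}.$$

**Theorem 2.3 (dynamic output feedback):** *Suppose that (V), (K), (R) hold, and fix an admissible equilibrium with $\Delta(\varphi(x^*))\ne0$. Use (2.7) if $J$ is nonsingular, or (2.8) if $A$ is nonsingular, with arbitrary positive gains. Then there exist $L>0$ and $\rho\in K_\infty$ such that, for every initial condition $(f_0,z_0)\in\mathcal X\times\mathbb R^m$, the closed-loop system has a unique solution, defined for all $t\ge0$, and*

$$N(f[t])+|z(t)-z^*|\le e^{-Lt}\rho\big(N(f_0)+|z_0-z^*|\big),\qquad t\geq0. \tag{2.9}$$

**Remark 2.4:**

**i)** Conditions (V) and (R) imply

$$\ker A\cap\ker(B^TC)=\{0\}. \tag{2.10}$$

Indeed, $Aw=0$ gives $w^TSw=0$, hence $Sw=0$ and $A^TCw=0$. If also $B^TCw=0$, the rank condition gives $Cw=0$.

**ii)** If $A$ is singular and $m=n-\operatorname{rank}A$, then $B$ is injective and its range is complementary to that of $A$. By (2.10), $J$ is nonsingular. In particular, for a single input at least one of the two laws always applies.

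**iii)** If input $l$ acts on one species $j$ with $\theta_j=1$, the factor $b_{jl}c_j$ and the normalization of $g_{0j}$ can be absorbed in the gains. Any nonzero, non-negatively weighted count of that species is then a valid output. The controller needs no information about the web, not even the number of species. If an input acts on several species, the sensor must weight them as in (2.4).

### 2.IV. Cases Without Exceptional Equilibria

**Proposition 2.5:** *In Theorem 2.1(b) and Theorem 2.3 one may take $\Delta\equiv1$ if $n\le2$, or if the interaction graph is the chain $1-2-\dots-n$ and some input acts on species $1$ alone.*

The model of [21] consists of (2.2) and

$$\begin{aligned}\frac{\partial f_1}{\partial t}+\frac{\partial f_1}{\partial a}&=-\Big(\mu_1+D+\int G_1f_2\Big)f_1,\\ \frac{\partial f_2}{\partial t}+\frac{\partial f_2}{\partial a}&=-\Big(\mu_2+D+\Big(\int G_2f_1\Big)^{-1}\Big)f_2,\end{aligned} \tag{2.11}$$

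where $G_1,G_2$ are continuous, non-negative and not identically zero.

**Corollary 2.6 (global stabilization of the predator–prey PDE):** *Consider (2.11), (2.2) with the output*
$$y=\int G_1f_2-\Big(\int G_2f_1\Big)^{-1},$$
*for which $y^*=r_1-r_2$. For every admissible equilibrium and all positive gains, the conclusion of Theorem 2.1(b) holds for the law (2.5), and that of Theorem 2.3 holds for the law (2.8).*

Thus global stabilization of (2.11) by positive, bounded dilution is possible, contrary to the statement in [21] recalled in the Introduction. The theorems of [21] are not affected. Moreover, (2.8) does not involve the Lotka–Sharpe rates, whose approximation is the subject of [14].

### 2.V. Ideas Behind the Proofs

The age structure enters as exponentially decaying shifts in the arguments of the interaction terms of an ODE. In the derivative of Volterra's function $V$, these shifts produce terms of order $e^{-\sigma t}V^2$, which do not exclude finite escape. Under (K1) we remove these terms by evaluating $V$ at the shifted state. Under (K2) we compensate them with a weighted total biomass. In both cases the remainder grows only linearly with the Lyapunov function, so all solutions are bounded.

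Convergence then depends on the absence of motions with constant output. Such motions, taken together with the position of the equilibrium, form an algebraic cone. We bound the dimension of its relevant components by intersecting them with the set where all species are extinct. Near that set the dynamics are almost linear, and an algebraic relation among the species forces a resonance among their growth rates.

## 3. Reduction to ODEs and IDEs

We use the strong ergodic theorem in the following form.

**Lemma 3.1** ([10], Section 4.I, Lemma 4.1 and Corollary 4.2 of the arXiv version)**:** *Let $\kappa\in PC^1([0,\bar a];\mathbb R_+)$ satisfy $\int\kappa=1$, and define the weighted average*
$$P(h)=\Big(\int a\kappa(a)da\Big)^{-1}\int h(-a)\int_a^{\bar a}\kappa(s)\,ds\,da .$$
*There exist $K_0,\sigma>0$ such that, for every $h\in C^0([-\bar a,0];\mathbb R)$ with $h(0)=\int\kappa(a)h(-a)da$, the IDE $\psi(t)=\int\kappa(a)\psi(t-a)da$, $t\geq0$, has a unique continuous solution equal to $h$ on $[-\bar a,0]$. It satisfies $\min h\le\psi\le\max h$ and*
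$$|\psi(t-a)-P(h)|\le K_0e^{-\sigma t}\max|h|,\qquad t\ge0,\ a\in[0,\bar a].$$

The last estimate is stated in [10] for $h\in PC^1$. It extends to continuous $h$, because the solution map is non-expansive in the supremum norm and smooth compatible data are dense. For the density, approximate $h$ smoothly and restore compatibility by adding a small multiple of the function $s\mapsto s$.

Fix an equilibrium and set
$$p=\varphi(x^*),\qquad u=D-D^*,\qquad e=y-y^*,\qquad \Phi_j(\xi_j)=p_j\big(e^{\theta_j\xi_j}-1\big).$$
Since $\theta_jp_j>0$, each $\Phi_j$ is strictly increasing. We write $\Phi(\xi)=(\Phi_j(\xi_j))_j$. Let $P_i$ be the average associated with $\kappa_i=k_i\ell_i$, and let $\sigma>0$ be a rate that is valid for all $i$.

Given a solution with $f[0]=f_0$, put $h_i(-a)=f_i(0,a)/f_i^*(a)$. Define $\eta_i$ by $\eta_i(0)=\ln P_i(h_i)$ and by requiring that $\dot\eta_i-r_i$ equal the age-independent part of the bracket in (2.1). Then $f_ie^{-\eta_i}/f_i^*$ is constant along characteristics, so

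$$f_i(t,a)=f_i^*(a)\,e^{\eta_i(t)}\,\psi_i(t-a). \tag{3.1}$$

Condition (2.2) says that $\psi_i$ solves the IDE with kernel $\kappa_i$ and initial function $h_i/P_i(h_i)$. Hence $\psi_i$ does not depend on the input. With

$$v_{ij}(t):=\ln\int g_{ij}(a)\ell_j(a)\psi_j(t-a)\,da,\qquad 0\le i\le n,\quad 1\le j\le n,$$

equations (2.3) and (2.4) give

$$\dot\eta_i=\sum_j\alpha_{ij}\Phi_j(\eta_j+v_{ij})-(Bu)_i,\qquad e_l=\sum_jb_{jl}c_j\Phi_j(\eta_j+v_{0j}). \tag{3.2}$$

Conversely, (3.1) turns a solution of (3.2) into a solution of (2.1), (2.2). Existence and uniqueness for the PDEs are therefore equivalent to the same properties for (3.2).

Let $N(f_0)\le s\le\bar s$. From now on, $K$ denotes positive constants that may depend on $\bar s$, the model and the gains, but not on $s$, $t$ or the initial condition. We have $|\eta_i(0)|\le s$ and $e^{-2s}\le\psi_i\le e^{2s}$. Lemma 3.1, applied to $\psi_j-1$, yields

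$$|\psi_j(t-a)-1|+|\ln\psi_j(t-a)|+|v_{ij}(t)|\le Kse^{-\sigma t},\qquad t\ge0,\ a\in[0,\bar a]. \tag{3.3}$$

For $w\in PC^1$ and $\tilde\psi=\psi_j-1$,
$$\frac{d}{dt}\int w(a)\psi_j(t-a)da=w(0)\tilde\psi(t)-w(\bar a)\tilde\psi(t-\bar a)+\int w'(a)\tilde\psi(t-a)\,da .$$
If $g_{ij}\in PC^1$, the choice $w=g_{ij}\ell_j$ shows that

$$|\dot v_{ij}(t)|\le Ke^{-\sigma t} \tag{3.4}$$

for all $t>0$. The choice $w=\kappa_j$ gives $|\dot\psi_j(t)|\le Ke^{-\sigma t}$ for $t>0$. Hence (3.4) holds for $t>\bar a$ even when $g_{ij}$ is merely continuous.

## 4. Results on Lotka–Volterra Equations

### 4.I. Motions with Constant Output

Consider the Lotka–Volterra system with equilibrium $p$ and a linear output:

$$\dot X_i=X_i\,\big(M(X-p)\big)_i,\quad i=1,\dots,n,\qquad\text{output } W(X-p). \tag{4.1}$$

The next theorem requires no sign pattern, symmetry or dissipativity of $M$.

**Theorem 4.1 (generic global zero-state observability):** *Let $M$ be a real $n\times n$ matrix and $W$ a real matrix with $n$ columns. Suppose that:*

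*(i) $\ker M\cap\ker W=\{0\}$;*

*(ii) for every $j$ there is a path $i_0,\dots,i_k=j$, $k\ge0$, such that column $i_0$ of $W$ is nonzero and $M_{i_si_{s+1}}\neq0$ for $0\le s<k$.*

*Then there is a nonzero real polynomial $\Delta$ such that, for every $p\in\mathbb R^n$ with $\Delta(p)\neq0$:*

*(a) if a solution of (4.1) on an open time interval has no vanishing coordinate and satisfies $W(X-p)\equiv0$, then $X\equiv p$;*

*(b) the linearization $\dot Z=\mathrm{diag}(p)MZ$, with output $WZ$, is observable.*

Part (b) is a linear statement in the spirit of [15]. Part (a) concerns motions of arbitrary amplitude and is the substance of the theorem.

### 4.II. Application to Volterra Communities

For the model of Section 2, set $W=\begin{bmatrix}B^TC\\S\end{bmatrix}$.

**Definition 4.2:** An equilibrium is *detectable* if $\xi\equiv0$ is the only bounded solution $\xi:\mathbb R\to\mathbb R^n$ of

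$$\dot\xi=A\Phi(\xi),\qquad W\Phi(\xi)=0, \tag{4.2}$$

and the same is true when each $\Phi_j(\xi_j)$ is replaced by its linearization $\theta_jp_j\xi_j$.

**Corollary 4.3:** *Under (V) and (R), there is a nonzero real polynomial $\Delta$, depending only on $A,B,C,\theta$, such that every coexistence equilibrium with $\Delta(\varphi(x^*))\ne0$ is detectable.*

## 5. Proofs of Main Results

We treat the three laws together. For an admissible equilibrium, put $\zeta=z-z^*$ and $q_l(x)=\mathrm{sat}_l(D_l^*+x)-D_l^*$. The function $q_l$ is bounded, non-decreasing, and equal to the identity near $0$. Each law takes the form

$$u_l=q_l(\zeta_l+\gamma_le_l), \tag{5.1}$$

with the dynamics shown in the table.

| Law | Dynamics | $U(\zeta)$ | $\delta$ |
|---|---|---|---|
| (2.5) | $\zeta\equiv0$ (no state) | $0$ | $\sum_l e_l\,q_l(\gamma_le_l)$ |
| (2.7) | $\dot\zeta_l=\beta_le_l$ | $\sum_l\beta_l^{-1}\int_0^{\zeta_l}q_l$ | $\sum_le_l\big(u_l-q_l(\zeta_l)\big)$ |
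| (2.8) | $\dot\zeta_l=-\beta_lu_l$ | $\sum_l\zeta_l^2/(2\beta_l\gamma_l)$ | $\sum_l\gamma_l^{-1}(\zeta_l+\gamma_le_l)u_l$ |

Every summand of $\delta$ is non-negative, and differentiation gives

$$\dot U=u^Te-\delta . \tag{5.2}$$

Volterra's function is
$$V(\xi)=\sum_jc_j\int_0^{\xi_j}\Phi_j=\sum_j\frac{c_jp_j}{\theta_j}\big(e^{\theta_j\xi_j}-1-\theta_j\xi_j\big).$$
The sum $V+U$ is positive definite and radially unbounded, and $\nabla V=C\Phi$.

With $\chi=(\eta,\zeta)$ and $v=(v_{ij})$, the closed loop (3.2), (5.1) reads

$$\dot\chi=F(\chi,v(t)), \tag{5.3}$$

where $F$ is locally Lipschitz, smooth near the origin, and $F(0,0)=0$. The next two lemmas are proved in the Appendix.

**Lemma 5.1:** *Suppose that (V) holds and that the equilibrium is admissible and detectable. Suppose also that $J$ is nonsingular if (2.7) is used, and that $A$ is nonsingular if (2.8) is used. Then the origin of $\dot\chi=F(\chi,0)$ is globally asymptotically stable and locally exponentially stable.*

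**Lemma 5.2:** *Let $F$ be locally Lipschitz and satisfy the conclusion of Lemma 5.1, and let $\sigma>0$. There exists $L\in(0,\sigma]$ with the following property. For every $R>0$ there is $K_R$ such that, if $v$ is continuous, $|v(t)|\le\varepsilon e^{-\sigma t}$ with $\varepsilon\le R$, and a solution of (5.3) satisfies $|\chi(t)|\le R$ for all $t\geq0$, then*
$$|\chi(t)|\le K_Re^{-Lt}\big(|\chi(0)|+\varepsilon\big),\qquad t\ge0 .$$

**Proof of Theorem 2.1(a):** Take $f_i(0,\cdot)=e^{\eta_i(0)}f_i^*$. Then $\psi_i\equiv1$, $N(f[t])=\max_i|\eta_i(t)|$, and $\dot\eta=A\Phi(\eta)-Bu$ for every input.

If the rank condition fails, there is $w\ne0$ with $w^TA=0$ and $w^TB=0$. Then $w^T\eta$ is constant.

If a component $I$ of the graph has no harvested or damped species, let $V_I$ be the sum of the terms of $V$ with $j\in I$. Then $\dot V_I=\frac12\sum_{i,j\in I}S_{ij}\Phi_i\Phi_j=0$.

In each case the conserved quantity is continuous, vanishes at $\eta=0$, and is nonzero at points arbitrarily close to $0$. No solution starting at such a point converges to $0$. ◁

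**Proof of Theorem 2.1(b) and Theorem 2.3:** By Corollary 4.3, it suffices to prove the assertions for every admissible, detectable equilibrium. Let $s=N(f_0)+|\zeta(0)|\le\bar s$. Equation (5.3) has a unique maximal solution. We first show that, on its interval of existence,

$$|\chi(t)|\le K. \tag{5.4}$$

The inequality $e^x\le2(e^x-x)$ gives $e^{\theta_j\xi_j}\le K(1+V(\xi))$. Consequently, for all $\xi$ and for $w$ in a fixed bounded interval,

$$|\Phi_j(\xi_j)|\le K(1+V(\xi)),\qquad|\Phi_j(\xi_j+w)-\Phi_j(\xi_j)|\le K|w|\,(1+V(\xi)). \tag{5.5}$$

*Case 1: (K1) holds.* Here $v_{ij}=:v_j$ does not depend on $i\geq1$. Set $\xi_j=\eta_j+v_j$. Then
$$\dot\xi_i=\big(A\Phi(\xi)-Bu\big)_i+\dot v_i,\qquad e_l=\sum_jb_{jl}c_j\Phi_j(\xi_j+v_{0j}-v_j).$$
Let $E=1+V(\xi)+U(\zeta)$. By (V) and (5.2),
$$\dot E\le u^T\big(e-B^TC\Phi(\xi)\big)+\sum_jc_j\Phi_j(\xi_j)\dot v_j .$$
Since $u$ is bounded, (3.3), (3.4) and (5.5) give $\dot E\le Ke^{-\sigma t}E$. As $E(0)\le K$, we get $E(t)\le K$, and (5.4) follows.

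*Case 2: (K2) holds.* Put $x_j=x_j^*e^{\eta_j}$, so that $\Phi_j(\eta_j)=x_j-x_j^*$. Define
$$E=1+V(\eta)+U(\zeta),\qquad Q=\sum_{i,j}|\alpha_{ij}|x_ix_j .$$
By (V), (3.2), (3.3), (5.2) and (5.5), there is $K_1>0$, depending on $\bar s$, such that

$$\dot E\le u^T\big(e-B^TC\Phi(\eta)\big)+\sum_{i,j}c_i(x_i-x_i^*)\alpha_{ij}x_j\big(e^{v_{ij}}-1\big)\le K_1e^{-\sigma t}(E+Q). \tag{5.6}$$

With $\omega=e^{2\bar s}$, we have $\omega^{-1}\le e^{v_{ij}}\le\omega$. Choose $\epsilon\in(0,1)$ so that $2\epsilon\omega^2\alpha_{ij}\le|\alpha_{ji}|$ whenever $\alpha_{ij}>0$, and let $H=\sum_i\epsilon^ix_i$. Then
$$\dot H\le KH+\sum_{i,j}\epsilon^i\alpha_{ij}e^{v_{ij}}x_ix_j .$$
A positive term $(i,j)$ of this sum has $i>j$. It is therefore at most half the absolute value of the negative term $(j,i)$. Every product $x_ix_j$ occurring in $Q$ also occurs in a negative term. Hence, for some $K_2>0$ depending on $\bar s$,

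$$\dot H\le KH-Q/K_2 . \tag{5.7}$$

Set $\tilde E=E+K_1K_2e^{-\sigma t}H$. The terms containing $Q$ in (5.6) and (5.7) cancel. Since $H\le KE$, we obtain $\frac{d}{dt}\tilde E\le Ke^{-\sigma t}\tilde E$. Thus $E\le\tilde E\le K$, which proves (5.4).

By (5.4), the solution exists for all $t\ge0$. Lemma 5.2 and (3.3) give $|\chi(t)|\le Kse^{-Lt}$, where $L\le\sigma$ does not depend on $\bar s$. From (3.1) and (3.3),
$$N(f[t])+|\zeta(t)|\le K(\bar s)\,s\,e^{-Lt}\qquad\text{whenever } s\le\bar s .$$
The least such constant $K(\bar s)$ is finite and non-decreasing in $\bar s$. Take a positive, continuous, non-decreasing majorant $\hat K$ and set $\rho(s)=s\hat K(s)$. This gives (2.6) and (2.9). ◁

**Proof of Corollary 2.6:** System (2.11) has the form (2.1) with $\theta=(-1,1)$, $B=(1,1)^T$, and
$$\alpha_{11}=\alpha_{22}=0,\qquad\alpha_{12}=-\int G_1\ell_2,\qquad\alpha_{21}=\Big(\int G_2\ell_1\Big)^{-1}.$$
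For $i=0,1,2$, the kernels $g_{i1}$ and $g_{i2}$ are the normalizations of $G_2$ and $G_1$. The weights $c_1=\alpha_{21}$, $c_2=-\alpha_{12}$ give $S=0$ and turn (2.4) into the stated output. The matrix $A$ is nonsingular and (R) holds. Every equilibrium is detectable, by the proof of Proposition 2.5.

Condition (K1) holds except possibly for the regularity of the kernels. That regularity was used only in (3.4), which remains valid for $t>\bar a$. So it suffices to prove (5.4) on $[0,\bar a]$ and then apply Case 1 from time $\bar a$ on.

Both interaction terms in (2.11) are losses, so $\dot\eta_1,\dot\eta_2\le K$. On $[0,\bar a]$ we obtain in turn $\eta_1,\eta_2\le K$, then $\dot\eta_1\ge-K$, then $\eta_1\ge-K$, and finally $\dot\eta_2\ge-K$. Hence $\eta$, $e$ and $\zeta$ are bounded by $K$ on this interval. ◁

## 6. Two Obstructions

In both examples, $n=3$, $m=1$, $\theta_j=1$, and
$$A=\begin{bmatrix}0&1&-1\\-1&0&1\\1&-1&0\end{bmatrix},\qquad B=\begin{bmatrix}1\\1\\1\end{bmatrix}.$$
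Conditions (V) and (R) hold with $C=I$. We write $x_j=x_j^*e^{\eta_j}$.

**Example 6.1 (exceptional equilibria exist for every controller):** Let (K1) hold, let $r_1=r_2=r_3=D^*$, and let $x^*=(1,1,1)^T$. If each initial profile is a multiple of $\ell_i$, then $\dot x_i=x_i((Ax)_i-u)$. The ratio $x_1x_2x_3/(x_1+x_2+x_3)^3$ is constant for every input. It takes its equilibrium value $1/27$ only when $x_1=x_2=x_3$. So this equilibrium is not even locally stabilizable.

**Example 6.2 (assumption (K) cannot be dropped):** Let species $j$ act on its predator through a kernel $g_j^+$ and on its prey through a different kernel $g_j^-$, with corresponding shifts $v_j^\pm$. By the normalization, $g_j^+>g_j^-$ on some interval. Concentrating the profiles there and adjusting them near $a=0$, we find $f_0\in\mathcal X$ with $v_j^+(0)>v_j^-(0)$ for all $j$.

There are then $c,t_0>0$ such that $e^{v_j^+}-e^{v_j^-}\ge c$ on $[0,t_0]$. These constants do not depend on the input and do not change when $f_0$ is multiplied by a positive number. By (3.2) and the inequality of arithmetic and geometric means, $w=(x_1x_2x_3)^{1/3}$ satisfies
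$$\dot w\ge w\Big(\tfrac13(r_1+r_2+r_3)-D^{\max}+cw\Big)\quad\text{for } t\le t_0.$$
From a sufficiently large multiple of $f_0$, the solution escapes before time $t_0$ for every input satisfying the constraints.

## 7. Concluding Remarks

For age-structured communities satisfying (V) and (K), condition (R) separates the webs in which no coexistence equilibrium is stabilizable from those in which almost every one is globally stabilizable by bounded output feedback. The controller has at most one state per input, however many species there are. Theorem 4.1 also bears on the uncontrolled problem of [6,18]. In a connected Volterra community with nonsingular interaction matrix, one self-limited species makes almost every coexistence equilibrium globally asymptotically stable.

Several questions are left open. The proof uses the invariance principle, so it provides neither an explicit rate $L$ nor an explicit strict control Lyapunov functional like the one in [10]. Sampled-data control is not treated. Harvesting and interactions affect all ages of the receiving species equally, as in [10,21]. Finally, communities that violate (V), such as the exponentially unstable competition model of [22], are outside the scope of the results.

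## Appendix

**Proof of Theorem 4.1:** We work over $\mathbb C$. Condition (i) remains true there because $M$ and $W$ are real. We use three standard facts about an irreducible affine variety $Y$ (see [16, Chapters 1–3]).

* **(F1)** $\dim Y$ is the largest number of algebraically independent elements in any set that generates the coordinate ring of $Y$.
* **(F2)** Finitely many polynomials, none vanishing identically on $Y$, are simultaneously nonzero on a subset that is dense in $Y$ for the Euclidean topology.
* **(F3)** Every irreducible component of the subset of $Y$ defined by $k$ polynomial equations has dimension at least $\dim Y-k$.

*Part (a).* Regard (4.1), together with $\dot p=0$, as a homogeneous quadratic vector field on $\mathbb C^{2n}$, and let $\mathcal L$ be its Lie derivative. Define
$$\mathcal Z=\{(X,p):\ \mathcal L^kW(X-p)=0\ \text{ for all }k\ge0\}.$$
Solutions are analytic in time, so $\mathcal Z$ is the set of initial points whose output vanishes identically. In particular, it is invariant. Its equations are homogeneous, so each of its finitely many irreducible components is a cone and contains the origin.

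Each component $Y$ is invariant as well. A solution starting at a point of $Y$ that lies on no other component stays in $Y$ for a short time, and such points are dense in $Y$. Hence, if a polynomial $P$ vanishes on $Y$, so does $\mathcal LP$. By iteration and analyticity, $P$ vanishes along every solution starting in $Y$.

For each component on which some nonzero polynomial in $p$ alone vanishes, choose one such polynomial. Let $\Delta_0(p)$ be their product. If $\Delta_0(p)\ne0$ and $(X,p)\in\mathcal Z$ has all $X_i\neq0$, then $(X,p)$ lies on a component $Y$ such that

$$p_1,\dots,p_n\text{ are algebraically independent on }Y,\ \text{ and no }X_i\text{ vanishes identically on }Y. \tag{A.1}$$

It therefore suffices to show that (A.1) implies $X=p$ on $Y$. Write $\dim Y=n+d$. We have $d\ge0$ by (A.1), and $d\le n-1$ because $W\ne0$. Let
$$Y_0=Y\cap\{X=0\}.$$

**Claim 1:** *$\dim Y_0\le d$.*

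*Proof of Claim 1.* Fix a set $I$ of $d+1$ indices. The $n+d+1$ functions $X_i$ $(i\in I)$ and $p_1,\dots,p_n$ are algebraically dependent on $Y$. Thus

$$\sum_{\nu\in\Lambda}P_\nu(p)\,X^\nu=0\quad\text{on }Y, \tag{A.2}$$

where $\Lambda$ is a finite non-empty set of multi-indices supported in $I$, and each $P_\nu$ is a nonzero polynomial.

Let $(0,p)\in Y_0$ and put $\omega=-Mp$. By (A.1) and (F2), there are points $(X^{(k)},p^{(k)})\in Y$ converging to $(0,p)$ at which all the $X_i$ and all the $P_\nu$ are nonzero. Since $(0,p)$ is an equilibrium, the solutions $X^{(k)}(t)$ starting at these points exist on $[0,1]$ for large $k$ and tend to $0$ uniformly. Therefore
$$\frac{X^{(k)}_i(t)}{X_i^{(k)}}=\exp\int_0^t\big(M(X^{(k)}(\tau)-p^{(k)})\big)_i\,d\tau\ \longrightarrow\ e^{\omega_it},\qquad t\in[0,1].$$
By invariance, (A.2) holds along these solutions:
$$\sum_{\nu\in\Lambda}w^{(k)}_\nu\prod_{i\in I}\Big(\frac{X^{(k)}_i(t)}{X^{(k)}_i}\Big)^{\nu_i}=0,\qquad w^{(k)}_\nu:=P_\nu(p^{(k)})\,(X^{(k)})^\nu\ne0 .$$
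Divide by the norm of the vector $w^{(k)}$ and pass to a convergent subsequence. We obtain a unit vector $w$ such that $\sum_\nu w_\nu e^{(\nu\cdot\omega)t}=0$ on $[0,1]$, where $\nu\cdot\omega=\sum_i\nu_i\omega_i$. Exponentials with distinct exponents are linearly independent, so two of the numbers $\nu\cdot\omega$ coincide. Hence
$$\prod_{\nu,\nu'\in\Lambda,\ \nu\ne\nu'}\big((\nu-\nu')\cdot\omega\big)=0\quad\text{on }Y_0 .$$
The left side is a nonzero polynomial in the $\omega_i$, $i\in I$. Since $I$ was arbitrary, any $d+1$ of the functions $\omega_1,\dots,\omega_n$ are algebraically dependent on $Y_0$.

On $Y_0$ we have $Wp=0$, and by (i) the linear map $p\mapsto\omega$ is injective on $\ker W$. So the $\omega_i$ generate the coordinate ring of each component of $Y_0$. The claim follows from (F1). ◁

**Claim 2:** *$Y_0=\{0\}$.*

*Proof of Claim 2.* Fix $j$ and choose a shortest path $i_0,\dots,i_k=j$ as in (ii). By minimality, its vertices are distinct, the columns $i_1,\dots,i_k$ of $W$ vanish, and $M_{i_si_{s'}}=0$ for $s'>s+1$. Let $\iota\in\{0,1\}^n$ be the indicator vector of the path, and set
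$$Y_\iota=Y\cap\{X\in\mathbb C\iota\}\supseteq Y_0 .$$
This set is cut from $Y$ by $n-1$ linear equations. By (F3), all of its components have dimension at least $d+1$. By Claim 1, none of them is contained in $Y_0$. By (F2), the points with $X\neq0$ are therefore dense in $Y_\iota$.

Consider the solution starting at such a point. Its coordinates on the path never vanish, and its other coordinates vanish identically. The identity $W(X-p)\equiv0$ shows that $X_{i_0}$ is constant.

Suppose that $X_{i_0},\dots,X_{i_s}$ are constant. Since $X_{i_s}\ne0$, equation (4.1) gives $(M(X-p))_{i_s}\equiv0$. If $s<k$, the only coordinates of $X$ contributing to this identity are $X_{i_0},\dots,X_{i_{s+1}}$, and the last one has a nonzero coefficient. So $X_{i_{s+1}}$ is constant too. By induction we reach $s=k$ and obtain $(M(X-p))_j=0$.

By density, this equation holds on all of $Y_\iota$, and hence $(Mp)_j=0$ on $Y_0$. Since $j$ was arbitrary, $Mp=0$ and $Wp=0$ on $Y_0$. Condition (i) gives $p=0$. ◁

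The non-empty set $Y_0$ is cut from $Y$ by $n$ equations, so $\dim Y_0\ge d$ by (F3). Claim 2 therefore gives $d=0$.

We may now use (A.2) with $I=\{i\}$, for each $i$. On a dense subset of $Y$, all coordinates $X_i$ and all the coefficients $P_\nu(p)$ of these $n$ relations are nonzero. Along a solution starting there, each $X_i$ is a root of a fixed nonzero polynomial in one variable, and so it is constant. Then $M(X-p)=0$ and $W(X-p)=0$, so $X=p$ by (i). By density, $X=p$ on $Y$.

*Part (b).* For each non-empty index set $I$, fix a nonzero linear form $\pi_I$ on the space $\mathbb C^I$ of vectors supported in $I$, as follows. If some row of $W$ has a nonzero restriction to $I$, take that restriction. Otherwise, a path as in (ii) that ends in $I$ must start outside $I$. Then some row $i\notin I$ of $M$ has a nonzero restriction to $I$, and we take that one.

Suppose that all $p_i\ne0$ and that observability fails. By the Hautus test there is $Z\ne0$ with $\mathrm{diag}(p)MZ=\lambda Z$ and $WZ=0$. Condition (i) gives $\lambda\neq0$. Let $I$ be the support of $Z$. For $i\notin I$ we have $(MZ)_i=0$, so in both cases $\pi_I(Z)=0$. In particular, $|I|\ge2$. For $i\in I$ we have $(MZ)_i\ne0$ and
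$$p_i=\lambda Z_i/(MZ)_i .$$
These are $|I|$ rational functions on the product of $\mathbb C$ and the projective space of $\ker\pi_I$, which has dimension $|I|-1$. They therefore satisfy a nontrivial polynomial relation $\Delta_I(p)=0$, determined by $M$, $W$ and $I$. For sets $I$ that never occur, put $\Delta_I=1$.

Both (a) and (b) hold with the real polynomial defined for $p\in\mathbb R^n$ by
$$\Delta(p)=\Big|\,p_1\cdots p_n\,\Delta_0(p)\prod_I\Delta_I(p)\Big|^2. \qquad ◁$$

**Proof of Corollary 4.3:** Put $\tilde A=A+\tau C^{-1}S$. Then $c_i\tilde A_{ij}=(1+\tau)c_i\alpha_{ij}+\tau c_j\alpha_{ji}$. We can thus fix $\tau$ so that, for $i\ne j$, the entry $\tilde A_{ij}$ is nonzero exactly when $i$ and $j$ are adjacent. On $\ker W$ we have $\tilde A=A$.

Let $M=\mathrm{diag}(\theta)\tilde A$. Condition (i) of Theorem 4.1 follows from (2.10). Condition (ii) follows from (R), because the nonzero columns of $W$ are those of the harvested or damped species. Let $\Delta$ be the resulting polynomial, and suppose that $\Delta(p)\neq0$ for $p=\varphi(x^*)$.

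If $\xi$ solves (4.2), then $X_i=p_ie^{\theta_i\xi_i}$ is nonzero and $X-p=\Phi(\xi)$. So $X$ solves (4.1) with zero output, and part (a) gives $\xi\equiv0$. If $\xi$ solves the linearized version of (4.2), then $Z_i=\theta_ip_i\xi_i$ satisfies $\dot Z=\mathrm{diag}(p)MZ$ and $WZ=0$. Part (b) gives $\xi\equiv0$. ◁

**Proof of Proposition 2.5:** We show that every equilibrium is detectable, which suffices by Section 5. Let $\xi$ be a bounded solution of (4.2) on $\mathbb R$. The argument applies equally to $\Phi$ and to its linearization. By (2.10), the only constant solution is $0$.

If $n\le2$, then $\dim\ker W\le1$, so $\Phi(\xi(t))$ moves on a line. If $\xi$ is not constant, then $\dot\xi$ never vanishes, and this motion is strictly monotone. Hence $\xi$ has two different limits as $t\to\pm\infty$. Both are constant solutions of (4.2), which is a contradiction.

For the chain, $B^TC\Phi(\xi)=0$ gives $\xi_1\equiv0$. We also have $\dot\xi=\tilde A\Phi(\xi)$, where the matrix $\tilde A$ of the previous proof is tridiagonal with $\tilde A_{i,i+1}\neq0$. If $\xi_1,\dots,\xi_i$ vanish identically, the $i$-th equation gives $\xi_{i+1}\equiv0$. ◁

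**Proof of Lemma 5.1:** For $v=0$ we have $\dot\eta=A\Phi(\eta)-Bu$ and $e=B^TC\Phi(\eta)$. By (5.2),
$$\frac d{dt}\big(V(\eta)+U(\zeta)\big)=\tfrac12\Phi^TS\Phi-\delta\le0 .$$
By the invariance principle [12], global asymptotic stability follows if every bounded solution on $\mathbb R$ with $S\Phi\equiv0$ and $\delta\equiv0$ is zero. By detectability, it is enough to show that $u$, $e$ and $\zeta$ vanish along such a solution. Let $\bar\Phi$ be a limit point of $T^{-1}\int_0^T\Phi(\eta(t))dt$ as $T\to\infty$.

*Law (2.5).* The identity $\delta\equiv0$ gives $e\equiv0$, and hence $u\equiv0$.

*Law (2.7).* The identity $\delta\equiv0$ gives $u_l=q_l(\zeta_l+\gamma_le_l)=q_l(\zeta_l)$ for all $l$ and $t$. Whenever $\zeta_l$ lies in the open interval $(D_l^{\min}-D_l^*,\,D_l^{\max}-D_l^*)$, this forces $e_l=0$ and so $\dot\zeta_l=0$. Thus $\zeta_l$ is either constant or stays on one side of that interval. In both cases $u_l$ is constant. Averaging the equations for the bounded functions $\eta$ and $\zeta$ gives $A\bar\Phi=Bu$ and $B^TC\bar\Phi=0$. Since $J$ is nonsingular, $u=0$. Hence $\zeta\equiv0$ and $e\equiv0$.

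*Law (2.8).* The identity $\delta\equiv0$ gives $\zeta_l+\gamma_le_l\equiv0$ and $u\equiv0$. So $\zeta$ and $e$ are constant. Averaging gives $A\bar\Phi=0$, so $\bar\Phi=0$. Therefore $e=B^TC\bar\Phi=0$ and $\zeta=0$.

The linearization at the origin is the same system with $\Phi$ replaced by its linearization and each $q_l$ by the identity. The argument above applies to it with the corresponding quadratic functions $V$ and $U$, using the second half of Definition 4.2. The linearization is therefore asymptotically stable, which gives local exponential stability. ◁

**Proof of Lemma 5.2:** Global asymptotic stability of an autonomous ODE is uniform on bounded sets [12]. Together with local exponential stability, this gives $L\in(0,\sigma]$ and, for each $R$, a constant $\Gamma\ge1$ such that the solutions of $\dot{\hat\chi}=F(\hat\chi,0)$ satisfy
$$|\hat\chi(t)|\le\Gamma e^{-2Lt}|\hat\chi(0)|\qquad\text{whenever }|\hat\chi(0)|\le R .$$
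Choose $T$ with $\Gamma e^{-LT}\le1/2$. On $[kT,(k+1)T]$, compare $\chi$ with the unperturbed solution starting at $\chi(kT)$. Both remain in the ball of radius $\Gamma R$, on which $F$ is Lipschitz for $|v|\le R$. Gronwall's inequality gives $\Gamma'$, depending only on $R$, such that

$$|\chi(kT+\tau)|\le\Gamma e^{-2L\tau}|\chi(kT)|+\Gamma'\varepsilon e^{-\sigma kT},\qquad\tau\in[0,T]. \tag{A.3}$$

The numbers $w_k=e^{LkT}|\chi(kT)|$ thus satisfy $w_{k+1}\le\frac12w_k+\Gamma'e^{LT}\varepsilon$. Hence $w_k\le|\chi(0)|+2\Gamma'e^{LT}\varepsilon$ for all $k$. Substituting this bound in (A.3) gives the required estimate. ◁
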